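# On the Proof Complexity of the Universal Modality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the universal modality can be eliminated from modal Frege proofs in polynomial time. This has two consequences: 1) in K, K4, S4 and GL with the universal modality, extended Frege is exponentially stronger than Frege, unconditionally; 2) the Frege systems of S5 and of its sublogics have feasible interpolation, so in S5, S4.3, KD45 and KTB Frege does not simulate extended Frege unless RSA is insecure.

## 1. Introduction

The *universal modality* $U$ says that a formula holds at every world of a model [GP92]. Adding it to a modal logic $L$ gives a conservative extension $L^u$; adding it to classical logic gives S5. We study whether, in these logics, Frege systems (F) simulate extended Frege systems (EF). For classical logic this question goes back to Cook and Reckhow [CR79] and is open. We show that:

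- for the basic modal logics with the universal modality the answer is no, and the gap is exponential;
- for S5 the answer is no under a standard cryptographic assumption, and an unconditional proof would require a major classical lower bound.

The picture below locates the first result. Here $L$ is any of K, K4, S4 and GL, SF is substitution Frege, and systems are compared on formulae without $U$.

```
   L^u-EF  ------- Jeřábek '09 ------>  L-SF
     ^                                    ^
     ×  2                                 ×  Jeřábek '09
     |                                    |
   L^u-F  <--- 1 --->  L-F  <---------  L-EF
```

An arrow from one system to another means that the first p-simulates the second. A crossed arrow means that it does not even simulate it.

The right side of the picture rests on the work of Hrubeš [Hru07, Hru09], who proved exponential lower bounds for modal Frege systems. Jeřábek [Jeř09] extended them to all transitive logics of unbounded branching and separated SF from EF there. He also related $L$-SF to extended Frege systems of bimodal expansions of $L$, which is the idea behind the top arrow. These lower bounds count lines, so they apply to F and EF alike and cannot separate them. They also do not reach S5, the symmetric logics or the logics of bounded width; see [Jeř23, Tab25] for the state of the art.

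Our argument is sensitive to the size of lines. The results are the following, the first two numbered as in the picture.

1. For every $L$, the systems $L^u$-F and $L$-F are p-equivalent on formulae without $U$. Moreover, $L^u$-F has the feasible disjunction property for $U$ (Theorem 3.3 and Corollary 3.4).
2. $L^u$-EF has an exponential speedup over $L^u$-F whenever $L$ is contained in S4 or GL, or is transitive of unbounded branching (Theorems 4.5 and 4.6).
3. Frege systems of logics contained in S5 have feasible interpolation (Theorem 5.1). This conditionally separates F from EF in those that are symmetric or of bounded width (Corollary 5.3).
4. A superpolynomial lower bound for S5-F would imply one for classical Frege or for Boolean formulae computing an NP language (Theorem 5.4).

Section 2 fixes notation, and Section 3 proves the elimination theorem. Section 4 derives the unconditional separation, Section 5 treats S5, and Section 6 lists open problems.

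## 2. Preliminaries

**Definition 2.1.** Formulae are built from variables using $\top,\bot,\neg,\wedge,\vee,\to$ and boxes $\Box_1,\dots,\Box_m$, where $m\ge0$. A *logic* is a consistent, finitely axiomatised normal modal logic; for $m=0$ it is classical logic.

- $L$-F has finitely many axiom schemata for $L$, modus ponens, and necessitation for each box.
- $L$-EF also allows *extension axioms* $q\leftrightarrow\psi$, where $q$ occurs neither in $\psi$, nor earlier in the proof, nor in the conclusion. All rules apply to them.
- $L$-SF is $L$-F with the *substitution rule*, which infers $\sigma\varphi$ from $\varphi$.

The *size* of a formula or proof is its number of symbols. Proofs are sequences, so lines can be reused.

A system *simulates* another if it proves the same theorems with at most a polynomial increase in size. It *p-simulates* it if the translation takes polynomial time. It is *polynomially bounded* if every theorem has a proof of size polynomial in the size of the theorem.

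If $L\subseteq L'$, each of the three systems for $L'$ p-simulates the corresponding one for $L$: replace axiom instances by instances of fixed proofs. In particular, the choice of axiom schemata is immaterial.

**Definition 2.2.** The logic $L^u$ has an additional box $U$, with its necessitation rule. Its axioms are the schemata of $L$, over the larger language, and

$$
\begin{array}{ll}
(\mathrm K)\ \ U(\chi\to\psi)\to(U\chi\to U\psi),\qquad & (\mathrm T)\ \ U\chi\to\chi,\\[2pt]
(5)\ \ \neg U\chi\to U\neg U\chi, & (\mathrm I)\ \ U\chi\to\Box_i\chi\quad(1\le i\le m).
\end{array}
$$

**Lemma 2.3.** *The following formulae have polynomial-time constructible $L^u$-F proofs:*

1. *$\theta\to U\theta$, where $\theta$ is a Boolean combination of formulae beginning with $U$;*
2. *$U\bigwedge_i(a_i\leftrightarrow b_i)\to U(\chi(\vec a)\leftrightarrow\chi(\vec b))$, where $\chi(\vec p)$ is $U$-free and $\vec a,\vec b$ are tuples of formulae.*

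*Proof.* The schema $U\psi\to UU\psi$ is derivable from (K), (T) and (5). For (1), prove $\theta\to U\theta$ and $\neg\theta\to U\neg\theta$ together by induction on $\theta$.

For (2), use induction on $\chi$. Variables and Boolean connectives need only necessitation and (K). For a box, (I) gives $U(\psi\leftrightarrow\psi')\to(\Box_i\psi\leftrightarrow\Box_i\psi')$. Necessitate this, and apply (K) and (1). ∎

We rely on the following results. In them, KB is K with the axiom $p\to\Box\neg\Box\neg p$, and $\mathrm{K4BW}_k$ is the logic of transitive frames of width at most $k$.

**Theorem 2.4** (Jeřábek [Jeř09]; see also [Jeř23, §1]). *Let $L$ be a logic with one box.*

1. *$L$-SF p-simulates $L$-EF.*
2. *If $L\supseteq\mathrm{KB}$ or $L=\mathrm{K4BW}_k$, then $L$-EF p-simulates $L$-SF.*
3. *If $L\supseteq\mathrm{K4}$ has unbounded branching, there is an infinite sequence of theorems that have $L$-SF proofs of sizes $s_n$ and require $L$-EF proofs of size $2^{s_n^{\Omega(1)}}$.*

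**Theorem 2.5** (Alon–Boppana [AB87]). *Let $k=\lfloor\sqrt n\rfloor$. A monotone circuit that accepts all $n$-vertex graphs with a $(k+1)$-clique and rejects all $k$-colourable ones has size $2^{\Omega(n^{1/4})}$.*

## 3. Frege Systems and the Universal Modality

We read $U\chi$ as "$\chi$ has already been proved" and try to replay a given proof under this reading. Whenever a step fails, the failure hands us a new theorem, and we start again.

Saturating a set of proved formulae is the usual route to feasible disjunction properties [BM99, Jeř06]. The difficulty here is that occurrences of $U$ are nested. Changing the value of an inner occurrence changes the formula that an outer one asks about, so exponentially many formulae are potentially relevant. We show that only polynomially many restarts happen.

**Definition 3.1.** Let $D$ be a finite set of $U$-free formulae. The translation $\varphi\mapsto\varphi^D$ fixes variables, commutes with the Boolean connectives and the $\Box_i$, and has

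$$
(U\chi)^D=\begin{cases}\top&\text{if }\chi^D\in D,\\ \bot&\text{otherwise.}\end{cases}
$$

Membership in $D$ is literal, and no simplification is performed. The formula $\varphi^D$ is $U$-free and no larger than $\varphi$.

The next lemma is the core of the article. Weighting the nodes of a tree of nested queries is an idea used by Gottlob [Got95] to evaluate trees of NP queries. The division into heavy and light children is that of Sleator and Tarjan [ST83].

**Lemma 3.2.** *Let $\Pi$ be a sequence of formulae of total size $s$. Suppose that*

$$\emptyset=D_0\subsetneq D_1\subsetneq\dots\subsetneq D_N,$$

*and that for each $t<N$ we have $D_{t+1}=D_t\cup\{\chi^{D_t}\}$ for some subformula $U\chi$ of $\Pi$. Then $N\le2s^3$.*

*Proof.* The occurrences of $U$ in $\Pi$, ordered by nesting, form a forest with at most $s$ nodes. Write $U\chi_v$ for the subformula at node $v$, and call $(U\chi_v)^D$ the *value* of $v$. Thus $\chi_v^D$ is obtained from $\chi_v$ by replacing the subformula at each child of $v$ by that child's value.

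For each node with children, choose a child with a largest subtree and call it *heavy*. The other children are *light*; roots are neither. Let $\lambda(v)$ be the number of light nodes on the path from $v$, inclusive, to its root. The subtree of a light node is at most half as large as that of its parent. Hence $\lambda(v)\le\log_2s$ and $3^{\lambda(v)}\le s^2$.

For $b\in\{\top,\bot\}$, let $\chi_v^{D,b}$ be obtained from $\chi_v$ by replacing the light children by their values and the heavy child, if any, by $b$. We call these the *candidates* of $v$; one of them is $\chi_v^D$. Define

$$
a_D(v)=\bigl|\{\,b:\chi_v^{D,b}\in D\,\}\bigr|\in\{0,1,2\},
\qquad
P(D)=\sum_v3^{\lambda(v)}a_D(v).
$$

Since $0\le P(D)\le2s^3$, it suffices to show that each step increases $P$ by at least one.

Consider a step from $D$ to $D\cup\{\theta\}$, where $\theta\notin D$. Call $v$ *active* if $\chi_v^D$ is $\theta$. By hypothesis there is an active node, so the set $M$ of active nodes without active proper descendants is nonempty. By induction from the leaves, a node whose subtree contains no active node keeps its value during the step.

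*Gains.* If $u\in M$, all children of $u$ keep their values, so $u$ keeps its candidates. One of these is $\theta$. The contribution of $u$ to $P$ therefore grows by at least $3^{\lambda(u)}$.

*Losses.* The contribution of a node that keeps its candidates does not decrease. Suppose that the candidates of $w$ change. Then some light child of $w$ changes its value, so the subtree of that child contains a node $u\in M$. Assign $w$ to one such $u$. The contribution of $w$ decreases by at most $2\cdot3^{\lambda(w)}$.

Fix $u\in M$. The nodes assigned to $u$ are parents of distinct light nodes on the path from $u$ to its root. Their $\lambda$-values are therefore distinct and smaller than $\lambda(u)$. Together they lose at most

$$
2\sum_{i<\lambda(u)}3^i=3^{\lambda(u)}-1 .
$$

Summing over $u\in M$, we see that $P$ increases by at least $|M|\ge1$. ∎

**Theorem 3.3.** *Let $L$ be any logic and let $\varphi_1,\dots,\varphi_k$ be $U$-free. From an $L^u$-F proof of size $s$ of*

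$$U\varphi_1\vee\dots\vee U\varphi_k$$

*one can compute in polynomial time an index $i$ and an $L$-F proof of $\varphi_i$ of size $O(s^4)$.*

*Proof.* Let $\Pi$ be the given proof. We maintain a set $D$ and an $L$-F proof $\Delta$ in which every member of $D$ is a line. Both are initially empty.

In a *pass* we go through the lines $\pi$ of $\Pi$ in order. For each, we either extend $\Delta$ by a derivation of $\pi^D$, or add a new formula to $D$ and begin a new pass. Nothing is ever removed from $\Delta$. The cases are as follows.

- *$\pi$ is an instance of a schema of $L$, or follows by modus ponens or by $\Box_i$-necessitation.* These schemata and rules do not mention $U$. So $\pi^D$ is an instance of the same schema, or follows by the same rule from translations derived earlier in this pass.

- *$\pi$ is $U\chi\to\chi$ or $U\chi\to\Box_i\chi$.* If $\chi^D\notin D$, the antecedent of $\pi^D$ is $\bot$, and we derive $\pi^D$ propositionally. Otherwise $\chi^D$ is a line of $\Delta$, and we derive $\pi^D$ from it, using $\Box_i$-necessitation in the second case.

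- *$\pi$ is $U\chi$, inferred from $\chi$.* Then $\chi^D$ was derived earlier in this pass. If $\chi^D\in D$, then $\pi^D$ is $\top$. Otherwise we add $\chi^D$ to $D$ and begin a new pass.

- *$\pi$ is $U(\chi\to\psi)\to(U\chi\to U\psi)$.* Then $\pi^D$ is built from three constants. If it is true, it has a proof of constant size. If it is false, then $\chi^D\to\psi^D$ and $\chi^D$ belong to $D$ while $\psi^D$ does not. We derive $\psi^D$ by modus ponens, add it to $D$, and begin a new pass.

- *$\pi$ is $\neg U\chi\to U\neg U\chi$.* Again $\pi^D$ is built from constants, and we prove it if it is true. If it is false, then $(\neg U\chi)^D$ is $\neg\bot$ and does not belong to $D$. We prove $\neg\bot$, add it to $D$, and begin a new pass.

Each formula added to $D$ is new, and is the current translation of the scope of an occurrence of $U$ in $\Pi$. By Lemma 3.2 there are at most $2s^3+1$ passes. Each adds $O(s)$ symbols to $\Delta$.

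The last pass derives $(U\varphi_1)^D\vee\dots\vee(U\varphi_k)^D$. Since $L$ is consistent, one of these constants is $\top$. For the corresponding $i$, the formula $\varphi_i^D=\varphi_i$ belongs to $D$ and so is a line of $\Delta$. We truncate $\Delta$ there. ∎

Applying necessitation once and taking $k=1$, we get the following.

**Corollary 3.4.** *An $L^u$-F proof of size $s$ of a $U$-free formula can be transformed in polynomial time into an $L$-F proof of it of size $O(s^4)$.*

**Remark 3.5.** The proof $\Pi$ need not be tree-like, and $U$ may be nested to any depth. What Lemma 3.2 uses is that each *formula* is a tree. This is the property that extension variables remove.

## 4. Extension and Substitution

We first show that, in the presence of extension, the universal modality simulates substitution. We then apply this to formulae on which substitution is known to help.

### 4.1. Simulating Substitution

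The idea of the following lemma is due to Jeřábek [Jeř09]; the classical simulation of SF by EF is in [KP89]. We give a direct proof.

**Lemma 4.1.** *On $U$-free formulae, $L^u$-EF p-simulates $L$-SF.*

*Proof.* Let $\varphi_1,\dots,\varphi_n$ be an $L$-SF proof in the variables $\vec p$. Put $\Phi_0=\top$ and $\Phi_t=\Phi_{t-1}\wedge\varphi_t$. We define tuples of variables $\vec q^{\,n},\dots,\vec q^{\,0}$, in this order, starting from $\vec q^{\,n}=\vec p$.

If $\varphi_t$ is not inferred by substitution, let $\vec q^{\,t-1}=\vec q^{\,t}$. Otherwise $\varphi_t=\sigma\varphi_j$ with $j<t$, and we may assume that $\sigma$ fixes the variables outside $\varphi_j$. Let $u_i$ be $\sigma p_i$ with $\vec p$ renamed to $\vec q^{\,t}$, and let $g=U\Phi_{t-1}(\vec u)$. Introduce fresh variables by the extension axioms

$$
q_i^{t-1}\leftrightarrow\bigl((g\wedge q_i^t)\vee(\neg g\wedge u_i)\bigr).
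$$

We derive $\Phi_t(\vec q^{\,t})$ for $t=0,\dots,n$. A step other than substitution is copied from the given proof. At a substitution step, necessitating the extension axioms and applying Lemma 2.3 gives

$$
g\to U\bigl(\Phi_{t-1}(\vec q^{\,t-1})\leftrightarrow\Phi_{t-1}(\vec q^{\,t})\bigr),
\qquad
\neg g\to U\bigl(\Phi_{t-1}(\vec q^{\,t-1})\leftrightarrow\Phi_{t-1}(\vec u)\bigr).
$$

We already have $\Phi_{t-1}(\vec q^{\,t-1})$, and we necessitate it. The second implication then yields $\neg g\to g$, and so $g$.

From $g$ and the first implication we get $\Phi_{t-1}(\vec q^{\,t})$. From $g$ and (T) we get $\varphi_j(\vec u)$, which is $\varphi_t(\vec q^{\,t})$. Together these give $\Phi_t(\vec q^{\,t})$.

Each step has size polynomial in that of the given proof. Finally, $\Phi_n(\vec p)$ yields $\varphi_n$. ∎

### 4.2. Frege and Extended Frege on Hrubeš Formulae

**Definition 4.2.** A *monotone pair* consists of box-free formulae $\alpha(\vec p,\vec r)$ and $\beta(\vec p,\vec s)$, with $\vec p,\vec r,\vec s$ disjoint, such that $\vec p$ occurs only positively in $\alpha$ and $\alpha\wedge\beta$ is unsatisfiable. Its *Hrubeš formula* [Hru07] is

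$$
H(\alpha,\beta)\;=\;\alpha(\Box\vec p,\vec r)\to\Box\neg\beta(\vec p,\vec s).
$$

We write $H_n$ for the Hrubeš formula of the following pair:

$$
\begin{aligned}
\mathrm{Clique}_n&=\bigwedge_u\bigvee_i r_{ui}\ \wedge\bigwedge_{u\ne u',\,i}\neg(r_{ui}\wedge r_{u'i})\ \wedge\bigwedge_{u\ne u',\,i\ne j}(r_{ui}\wedge r_{u'j}\to p_{ij}),\\
\mathrm{Colour}_n&=\bigwedge_i\bigvee_v s_{iv}\ \wedge\bigwedge_{v,\,i\ne j}\neg(p_{ij}\wedge s_{iv}\wedge s_{jv}).
\end{aligned}
$$

Here $k=\lfloor\sqrt n\rfloor$, the indices range over $i,j\le n$, $u,u'\le k+1$ and $v\le k$, and $p_{ij}=p_{ji}$. The size of $H_n$ is $O(n^3)$.

The next two lemmas are versions of the upper bound of [Jeř09] and the lower bound of [Hru07, Hru09]. We prove them in the forms that we need.

**Lemma 4.3.** *For a monotone pair, a classical EF proof of $\neg(\alpha\wedge\beta)$ can be transformed in polynomial time into a K-SF proof of $H(\alpha,\beta)$.*

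*Proof.* Take fresh tuples $\vec x,\vec y$ of the lengths of $\vec p,\vec r$. By positivity, the given proof yields an EF proof of $\alpha(\vec x,\vec y)\wedge\bigwedge_i(x_i\to p_i)\to\neg\beta$. Hence K-EF proves

$$
\Box\alpha(\vec x,\vec y)\wedge\bigwedge_i\Box(x_i\to p_i)\to\Box\neg\beta. \tag{$*$}
$$

List $\vec x,\vec y$ as $z_1,\dots,z_h$, and list $\Box\vec p,\vec r$ correspondingly as $\xi_1,\dots,\xi_h$. Put

$$
\rho_j=(\xi_j\wedge\Box z_j)\vee(\neg\xi_j\wedge\Box\neg z_j).
$$

By induction on the subformulae $\theta(\vec z)$ of $\alpha(\vec x,\vec y)$ we obtain short proofs of

$$
\bigwedge_j\rho_j\to\bigl(\theta(\vec\xi)\to\Box\theta(\vec z)\bigr)\wedge\bigl(\neg\theta(\vec\xi)\to\Box\neg\theta(\vec z)\bigr).
$$

The formula $\rho_j$ belonging to $x_i$ implies $\Box p_i\vee\Box\neg x_i$, and hence $\Box(x_i\to p_i)$. With $(*)$ we get a K-EF proof of $\rho_1\wedge\dots\wedge\rho_h\to H(\alpha,\beta)$. Convert it into a K-SF proof by Theorem 2.4(1).

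In this conclusion $z_h$ occurs only in $\rho_h$. Substitute $\top$ for it, and separately $\bot$. The two resulting instances of $\rho_h$ follow from $\xi_h$ and $\neg\xi_h$, respectively, so the hypothesis $\rho_h$ can be dropped. Repeat for $z_{h-1},\dots,z_1$. ∎

**Lemma 4.4.** *If $H(\alpha,\beta)$ has an S4-F or GL-F proof of size $\ell$, there is a monotone circuit of size $O(\ell^4)$ that accepts $\vec a$ whenever $\alpha(\vec a,\vec r)$ is satisfiable and rejects $\vec a$ whenever $\beta(\vec a,\vec s)$ is satisfiable.*

*Proof.* For S4, let $\chi^\flat$ be $\chi$ with its boxes erased. For GL, let it be $\chi$ with its outermost boxed subformulae replaced by $\top$. Let $C(\vec a)$ be the least set of subformulae of the proof that

- contains each $p_i$ occurring in the proof with $a_i=1$, and
- contains $\chi$ whenever $\chi^\flat$ follows classically from the $\flat$-translations of at most two members.

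The closure stabilises in $\ell$ rounds, each of monotone complexity $O(\ell^3)$. Our circuit tests whether $\neg\beta\in C(\vec a)$.

Suppose that $\beta(\vec a,\vec s)$ is satisfiable. An assignment extending $\vec a$ and satisfying $\beta$ satisfies $\chi^\flat$ for all $\chi\in C(\vec a)$. So the circuit rejects.

Suppose that $\alpha(\vec a,\vec b)$ is true. Define a Boolean valuation $e$ by giving $\vec r$ the values $\vec b$ and all other variables the value $1$. Let $e(\Box\chi)=1$ iff $\chi\in C(\vec a)$ and, in the case of S4, also $e(\chi)=1$.

By induction, every line $\pi$ has $e(\pi)=1$ and $\pi^\flat$ is a tautology:

- necessitation and distributivity use closure under zero and two premisses;
- in S4, reflexivity uses the extra condition on $e$, and transitivity uses $(\Box\chi)^\flat=\chi^\flat$;
- in GL, axiomatised over K by Löb's schema, we use that $(\Box\chi\to\chi)^\flat$ is equivalent to $\chi^\flat$.

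We have $e(\Box p_i)\ge a_i$ for the $p_i$ occurring in $\alpha$. By positivity, $e$ satisfies $\alpha(\Box\vec p,\vec r)$, and hence $\Box\neg\beta$. So the circuit accepts. ∎

**Theorem 4.5.** *Let $L$ be a logic contained in S4 or in GL. The formulae $H_n$ have $L^u$-EF proofs of size $n^{O(1)}$, but require $L^u$-F proofs of size $2^{\Omega(n^{1/4})}$.*

*Proof.* From $\mathrm{Clique}_n\wedge\mathrm{Colour}_n$ one derives in polynomial size that the formulae $\bigvee_i(r_{ui}\wedge s_{iv})$ place $k+1$ pigeons into $k$ holes without collision. The pigeonhole principle has polynomial-size EF proofs [CR79]. Lemmas 4.3 and 4.1 then give the upper bound.

Conversely, consider an $L^u$-F proof of $H_n$ of size $s$. Corollary 3.4 gives an $L$-F proof, and so an S4-F or GL-F proof, of size $s^{O(1)}$. Lemma 4.4 gives a monotone circuit of size $s^{O(1)}$ to which Theorem 2.5 applies. ∎

The same argument works for any logic in which substitution helps.

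**Theorem 4.6.** *For every logic $L$, if $L^u$-F simulates $L^u$-EF then $L$-F simulates $L$-SF. If $L\supseteq\mathrm{K4}$ has unbounded branching, then $L^u$-EF has an exponential speedup over $L^u$-F.*

*Proof.* Lemma 4.1 translates $L$-SF into $L^u$-EF, and Corollary 3.4 translates $L^u$-F into $L$-F, both at polynomial cost. This gives the first claim. Applied to the formulae of Theorem 2.4(3), it gives the second. ∎

## 5. Feasible Interpolation in S5

For $m=0$ the logic $L^u$ is S5, with $U$ written as $\Box$. Theorem 3.3 then extracts *classical* Frege proofs from S5 proofs.

**Theorem 5.1.** *Let $L\subseteq\mathrm{S5}$ be a logic. There is a polynomial-time algorithm that, given an $L$-F proof of $H(\alpha,\beta)$ and an assignment $\vec a$ to $\vec p$, outputs a classical Frege proof of $\neg\alpha(\vec a,\vec r)$ or of $\neg\beta(\vec a,\vec s)$.*

*Proof.* Translate the proof into S5-F, and replace $\vec p$ throughout by the constants $\vec a$. Write $\theta$ for $\Box\neg\beta(\vec a,\vec s)$. Using $\Box\top\leftrightarrow\top$ and $\Box\bot\leftrightarrow\bot$, we derive $\neg\theta\to\neg\alpha(\vec a,\vec r)$. Necessitation, (K) and (5) give $\neg\theta\to\Box\neg\alpha(\vec a,\vec r)$, and so

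$$
\Box\neg\alpha(\vec a,\vec r)\vee\Box\neg\beta(\vec a,\vec s).
$$

Now apply Theorem 3.3. ∎

**Remark 5.2.** Positivity is no restriction here. Given an unsatisfiable $\alpha_0(\vec x,\vec r)\wedge\beta_0(\vec x,\vec s)$, put

$$
\begin{aligned}
\alpha&=\alpha_0(\vec x,\vec r)\wedge\bigwedge_i\bigl((x_i\to p_i)\wedge(\neg x_i\to p'_i)\bigr),\\
\beta&=\beta_0(\vec y,\vec s)\wedge\bigwedge_i\bigl((p_i\to y_i)\wedge(p'_i\to\neg y_i)\bigr).
\end{aligned}
$$

Their conjunction implies each $x_i\leftrightarrow y_i$ by a short proof. So they form a monotone pair with shared variables $\vec p,\vec p\,'$, and refutations carry over at polynomial cost. Setting $p_i=a_i$ and $p'_i=\neg a_i$ makes $\alpha$ and $\beta$ equisatisfiable with $\alpha_0(\vec a,\vec r)$ and $\beta_0(\vec a,\vec s)$, respectively.

Classical EF has *feasible interpolation* if every proof of $\neg(\alpha_0\wedge\beta_0)$ has a circuit, of size polynomial in that of the proof, which on input $\vec a$ selects an unsatisfiable formula among $\alpha_0(\vec a,\vec r)$ and $\beta_0(\vec a,\vec s)$. Krajíček and Pudlák proved that this property fails if RSA is secure against polynomial-size circuits [KP98].

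**Corollary 5.3.** *Let $L\subseteq\mathrm{S5}$ be a logic containing KB or some $\mathrm{K4BW}_k$; examples are KB, KTB, K45, KD45, S4.3 and S5. If $L$-F simulates $L$-EF, then classical EF has feasible interpolation, and so RSA is insecure against polynomial-size circuits.*

*Proof.* Take an EF proof of $\neg(\alpha_0\wedge\beta_0)$. Remark 5.2, Lemma 4.3 and Theorem 2.4(2) give a polynomial-size $L$-EF proof of the corresponding Hrubeš formula. By hypothesis there is also a polynomial-size $L$-F proof. Hard-wire it into the algorithm of Theorem 5.1. ∎

The last theorem explains why the result for S5 is conditional. Any separation of S5-F from S5-EF shows, in particular, that S5-F is not polynomially bounded.

**Theorem 5.4.**

1. *If S5-F is polynomially bounded, then so is classical Frege, and NP has polynomial-size circuits.*
2. *If classical Frege is polynomially bounded and NP has polynomial-size formulae, then S5-F is polynomially bounded.*

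*Proof.* (1) Classical Frege is polynomially bounded by Corollary 3.4, so $\mathrm{NP}=\mathrm{coNP}$. Any NP language and its complement are then described by polynomial-size formulae $\alpha_0$ and $\beta_0$. The corresponding Hrubeš formulae are theorems of S5, so they have polynomial-size proofs. Theorem 5.1 turns these into circuits for the language.

(2) Let $\varphi(\vec p)$ be a theorem of S5 with boxed subformulae $\Box\psi_1,\dots,\Box\psi_h$. For a subformula $\chi$, obtain $\chi^\circ$ by replacing each outermost $\Box\psi_i$ by a fresh variable $z_i$. Put

$$\Gamma(\vec z,\vec p)=\bigwedge_j(z_j\to\psi_j^\circ).$$

By hypothesis there are polynomial-size formulae $S_i(\vec z)$ equivalent to $\exists\vec p\,(\Gamma\wedge\neg\psi_i^\circ)$. We claim that the following are tautologies:

$$
\Gamma\wedge\neg S_i\to\psi_i^\circ\quad(1\le i\le h),
\qquad
\Gamma\wedge\bigwedge_i(\neg S_i\to z_i)\to\varphi^\circ .
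$$

The first ones hold by the definition of $S_i$. For the last, fix $\vec z,\vec p$ satisfying its antecedent. Consider the S5 model whose worlds are the assignments $\vec w$ with $\Gamma(\vec z,\vec w)$. The formula $\psi_i^\circ$ holds at all these worlds exactly when $z_i$ is true. By induction, each subformula $\chi$ holds at $\vec w$ iff $\chi^\circ(\vec z,\vec w)$ is true. Since $\varphi$ holds at the world $\vec p$, the claim follows.

Take polynomial-size Frege proofs of these tautologies, and replace every $z_i$ by $\Box\psi_i$. Then $\Gamma$ becomes a conjunction of instances of (T), and $S_i$ becomes a Boolean combination $S_i'$ of boxed formulae. We obtain $\neg S_i'\to\psi_i$. Necessitation and Lemma 2.3(1) give $\neg S_i'\to\Box\psi_i$. The last tautology now yields $\varphi$. ∎

## 6. Open Problems

### 6.1. An Unconditional Separation for Symmetric Logics

The proof of Theorem 5.4(2) uses that boxed formulae have the same value at all worlds, which fails in KB and KTB. Can Corollary 5.3 be made unconditional for these logics?

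### 6.2. Circuits or Formulae?

The two parts of Theorem 5.4 differ only in the model of computation. Does either condition characterise the polynomial boundedness of S5-F?

### 6.3. The Cost of Elimination

We have not optimised the exponent in Corollary 3.4. Does the universal modality ever give a superlinear speedup in Frege systems?

## 7. Conclusion

On formulae that do not mention it, the universal modality saves at most a polynomial in Frege proofs. In extended Frege proofs it provides the full power of substitution. This difference separates the two systems exponentially over K, K4, S4 and GL. Over classical logic, the same elimination procedure gives feasible interpolation for the Frege system of S5.
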